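\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\BO}{\mathbf{O}}
\newcommand{\Bb}{\boldsymbol{\beta}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Const}{\mathrm{Const}\,}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The first eigenvalue and eigenfunction of a solid with many inclusions: a short proof of the mesoscale asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

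\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formulae of Maz'ya, Movchan and Nieves for the first eigenvalue and eigenfunction of the Laplacian in a three-dimensional body with a cloud of small rigid inclusions. The discrepancy on the inclusions is removed by one harmonic function, which is bounded by the maximum principle. This gives the full remainder estimate directly, with no cut-off functions and no higher-order terms. As a supplement, we show that the estimate holds in the uniform norm, and we sharpen the remainders in the higher-order formulae.
\end{abstract}

\section{Introduction and highlights of results}

Maz'ya, Movchan and Nieves \cite{MMN} approximated the first eigenvalue and eigenfunction of the Laplacian in a solid containing a large non-periodic cluster of rigid inclusions. If the inclusions have size $\varepsilon$ and separation $d$, the remainders in their formulae are $O(\varepsilon^2d^{-6})$. Our purpose is to prove this result by a much shorter argument.

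\subsection{Background and previous results}

\subsubsection*{Finite clusters and homogenisation}

Complete expansions of the first eigenvalue and eigenfunction in domains with small holes were obtained by Maz'ya, Nazarov and Plamenevskii \cite{MNP}. For a fixed number of traps in a reflecting body, Cheviakov and Ward \cite{CW} derived a two-term formula for the eigenvalue by matched expansions. When the number of holes tends to infinity, the limit problem is described by homogenisation theory \cite{MK}.

\subsubsection*{Mesoscale approximations}

Maz'ya and Movchan \cite{MM} represented the solution of the Dirichlet problem in a densely perforated domain through capacitary potentials, with coefficients found from an algebraic system. Their remainder is harmonic, and they estimate it by the maximum principle.

In the eigenvalue problem the remainder is not harmonic, and the proof in \cite{MMN} takes another route. The algebraic system is treated by a quadratic form estimate. The discrepancies on the inclusions are removed by cut-off functions on the scale $\varepsilon$, whose derivatives lead to the remainder $O(\varepsilon^{3/2}d^{-9/2})$. To reach $O(\varepsilon^2d^{-6})$, a higher-order approximation is then built from dipole fields and a second algebraic system, the estimates are repeated for it, and its additional terms are discarded.

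\subsubsection*{Harmonic corrections}

The loss just described disappears if the cut-off functions are replaced by a harmonic correction. This device is classical. Together with the maximum principle, it underlies the a posteriori eigenvalue bounds of Fox, Henrici and Moler \cite{FHM}, Moler and Payne \cite{MP} and Kuttler and Sigillito \cite{KS}, and our Lemma \ref{lemstab} is a version of these bounds for the mixed problem. Harmonic corrections for domains with small holes appear in \cite{Flucher, AFHL}. Approximate eigenfunctions that do not satisfy the Dirichlet condition exactly are also used in recent work on narrow escape through finitely many boundary windows \cite{CLNSV, CLNV}.

The present contribution is to combine this device with a modification of the ansatz of \cite{MMN}, in which the Neumann function is integrated against the equilibrium measures of the inclusions. The exterior boundary condition then holds exactly, and the algebraic system and the discrepancy on the inclusions are controlled by the same elementary sum. No result from the papers cited above is used in the proofs.

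\subsection{Highlights of the results}

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain with smooth boundary and volume $|\Omega|$. It contains inclusions $\omega^{(j)}_\varepsilon$, $1\le j\le N$, at distance at least $1$ from $\partial\Omega$. Each has a smooth boundary, diameter at most $\varepsilon$, and a marked interior point $\BO^{(j)}$. Put
\[
d=\frac12\min_{j\ne k}|\BO^{(j)}-\BO^{(k)}|\;,\qquad
\Sigma=\bigcup_{j=1}^N\partial\omega_\varepsilon^{(j)}\;.
\]
In the domain $\Omega_N=\Omega\setminus\bigcup_j\overline{\omega_\varepsilon^{(j)}}$ we consider the first eigenvalue $\lambda_N$ and a positive eigenfunction $u_N$ of the problem
\begin{equation}\label{problem}
\Delta u_N+\lambda_Nu_N=0\ \text{ in }\Omega_N\;,\qquad
\frac{\partial u_N}{\partial n}=0\ \text{ on }\partial\Omega\;,\qquad
u_N=0\ \text{ on }\Sigma\;.
\end{equation}

The approximations involve the Neumann function $\CG$ of $\Omega$, its regular part $\CH$, the capacitary potentials $P_\varepsilon^{(j)}$ and the capacities $\kappa_j=\mathrm{cap}(\omega_\varepsilon^{(j)})$, all recalled in section \ref{secmodel}. We also write
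\[
\Phi(\Bx)=\frac1{4\pi|\Bx|}\;,\qquad
\Gamma_\Omega(\By)=\frac1{|\Omega|}\int_\Omega\Phi(\Bz-\By)\,d\Bz\;,\qquad
\Gamma_\Omega^{(j)}=\Gamma_\Omega(\BO^{(j)})\;.
\]
Throughout, $\|\cdot\|$ is the norm in $L_2(\Omega_N)$. The constants $c$ and $\mathrm{Const}$, and those implied by $O(\cdot)$, depend only on $\Omega$.

The next two statements are Theorems 1 and 2 of \cite{MMN}, with the normalisation of the eigenfunction made explicit.

\begin{thm}\label{th1}
Suppose that
\begin{equation}\label{small}
\varepsilon<c\,d^3
\end{equation}
with $c$ sufficiently small. Then the system
\begin{multline}\label{system}
1+C_k\big(1-\kappa_k\{\CH(\BO^{(k)},\BO^{(k)})-\Gamma_\Omega^{(k)}\}\big)\\
+\sum_{j\ne k}C_j\kappa_j\{\CG(\BO^{(k)},\BO^{(j)})+\Gamma_\Omega^{(j)}\}=0\;,\qquad 1\le k\le N\;,
\end{multline}
has a unique solution. Let
\begin{equation}\label{defU}
U(\Bx)=1+\sum_{j=1}^NC_j\kappa_j\Gamma_\Omega^{(j)}
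+\sum_{j=1}^NC_j\{P_\varepsilon^{(j)}(\Bx)-\kappa_j\CH(\Bx,\BO^{(j)})\}\;.
\end{equation}
The first eigenfunction, normalised by $\|u_N\|=\|U\|$, satisfies
\begin{equation}\label{estu}
u_N=U+R_N\;,\qquad \|R_N\|\le\Const\varepsilon^2d^{-6}\;.
\end{equation}
\end{thm}

\begin{thm}\label{th2}
Under condition \eqref{small},
\begin{equation}\label{estlam}
\lambda_N=\Lambda_N+O(\varepsilon^2d^{-6})\;,\qquad\text{where}\quad
\Lambda_N=-\frac1{|\Omega|}\sum_{j=1}^NC_j\kappa_j\;.
\end{equation}
\end{thm}

Section \ref{secmodel} collects the model fields. The approximate eigenfunction is constructed in section \ref{secalg}, the system \eqref{system} is solved in section \ref{secsys}, and the proof of Theorems \ref{th1} and \ref{th2} is completed in section \ref{secrem}. The rest of the article is supplementary. Section \ref{sechigh} gives the uniform estimate and the higher-order formulae, which are proved in the Appendix. Section \ref{secdilute} compares the results with those for dilute clusters.

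\section{Model problems}\label{secmodel}

Set $\tau=\varepsilon d^{-3}$, so that \eqref{small} reads $\tau<c$. Since $d\le\diam\Omega$, for small $c$ we have
\begin{equation}\label{epstau}
\varepsilon\le\Const\tau\;,\qquad \varepsilon\le\tfrac12\min\{d,1\}\;.
\end{equation}
The ball $\mathcal{B}_j=\{\Bx:|\Bx-\BO^{(j)}|\le\varepsilon\}$ contains $\overline{\omega_\varepsilon^{(j)}}$ and lies in the fixed compact set $\Omega'=\{\By\in\Omega:\dist(\By,\partial\Omega)\ge1/2\}$.

\begin{enumerate}
\item {\bf The Neumann function.} For $\By\in\Omega$, the function $\CG(\cdot,\By)$ has zero mean over $\Omega$, has zero normal derivative on $\partial\Omega$, and satisfies
\[
-\Delta_\Bx\CG(\Bx,\By)=\delta(\Bx-\By)-|\Omega|^{-1}\;.
\]
Its regular part is $\CH(\Bx,\By)=\Phi(\Bx-\By)-\CG(\Bx,\By)$. We absorb $\Gamma_\Omega$ into these kernels by setting
\[
G(\Bx,\By)=\CG(\Bx,\By)+\Gamma_\Omega(\By)\;,\qquad
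H(\Bx,\By)=\CH(\Bx,\By)-\Gamma_\Omega(\By)\;,
\]
so that $G(\Bx,\By)=\Phi(\Bx-\By)-H(\Bx,\By)$. Here $H(\cdot,\By)$ is the solution with zero mean of $\Delta H=-|\Omega|^{-1}$ whose Neumann data are those of $\Phi(\cdot-\By)$. These data depend smoothly on $\By\in\Omega$. By elliptic regularity in the fixed domain $\Omega$, the function $H$ and its derivatives are bounded on $\overline\Omega\times\Omega'$. In particular,
\begin{equation}\label{GL2}
\|G(\cdot,\By)\|\le\Const\;,\qquad\By\in\Omega'\;.
\end{equation}

\item {\bf The capacitary potentials.} The function $P_\varepsilon^{(j)}$ is harmonic outside $\omega_\varepsilon^{(j)}$, equals $1$ on $\overline{\omega_\varepsilon^{(j)}}$ and vanishes at infinity. It has the classical representation
\[
P_\varepsilon^{(j)}(\Bx)=\int\Phi(\Bx-\By)\,d\nu_j(\By)\;,
\]
where the equilibrium measure $\nu_j\ge0$ is supported on $\partial\omega_\varepsilon^{(j)}$ and has total mass $\kappa_j=\int_{\mathbb{R}^3}|\nabla P_\varepsilon^{(j)}|^2d\Bx$. Taking $\Bx=\BO^{(j)}$ gives $\kappa_j\le4\pi\varepsilon$.
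\end{enumerate}

The action of the $j$th inclusion on the $k$th is described by the kernel $K_{kj}$, where
\[
K_{kj}=G\;,\quad r_{kj}=|\BO^{(k)}-\BO^{(j)}|\quad\text{for }j\ne k\;;\qquad
K_{kk}=-H\;,\quad r_{kk}=1\;.
\]

\begin{lem}\label{lemsum}
For $s=0,1,2$ and all $k$, $j$,
\[
|\nabla_{\Bx,\By}^sK_{kj}|\le\Const r_{kj}^{-1-s}\ \text{ on }\mathcal{B}_k\times\mathcal{B}_j\;,
\qquad\quad
\sum_{i=1}^Nr_{ki}^{-s}\le\Const d^{-3}\;.
\]
In particular, $N\le\Const d^{-3}$ and $\sum_j\kappa_j\le\Const\tau$.
\end{lem}

\emph{Proof.} The first inequality follows from the bounds on $H$, because $|\Bx-\By|\ge r_{kj}/2$ on $\mathcal{B}_k\times\mathcal{B}_j$ for $j\ne k$. The open balls of radius $d$ centred at $\BO^{(i)}$, $i\neq k$, are disjoint, and $|\Bz-\BO^{(k)}|\le2r_{ki}$ in the $i$th of them. Hence
\[
\frac{4\pi d^3}{3}\sum_{i\ne k}r_{ki}^{-s}\le2^s\int_{|\Bz|<2\diam\Omega}\frac{d\Bz}{|\Bz|^s}\le\Const\;.
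\]
The remaining term is $r_{kk}^{-s}=1\le\Const d^{-3}$. \hfill$\Box$

\section{The asymptotic algorithm}\label{secalg}

Let $\BM$ be the matrix with entries $M_{kj}=\kappa_jK_{kj}(\BO^{(k)},\BO^{(j)})$, let $\BE=(1,\dots,1)^T$, and write $|\Ba|_\infty=\max_j|a_j|$. In this notation \eqref{system} and \eqref{defU} become
\[
(\BI+\BM)\BC=-\BE\;,\qquad
U(\Bx)=1+\sum_jC_j\{P_\varepsilon^{(j)}(\Bx)-\kappa_jH(\Bx,\BO^{(j)})\}\;.
\]
In place of $U$ we work with $W=1+\sum_jC_jQ_j$, where
\begin{equation}\label{defQ}
Q_j(\Bx)=\int G(\Bx,\By)\,d\nu_j(\By)=P_\varepsilon^{(j)}(\Bx)-\int H(\Bx,\By)\,d\nu_j(\By)\;.
\end{equation}
The second expression shows that $W$ is smooth in $\overline{\Omega_N}$.

\begin{lem}\label{lemW}
If $\BC$ solves \eqref{system}, then
\begin{gather}
-\Delta W=\Lambda_N\ \text{ in }\Omega_N\;,\qquad\frac{\partial W}{\partial n}=0\ \text{ on }\partial\Omega\;,\label{W1}\\
|\Lambda_N|+\|W-1\|\le\Const\tau\,|\BC|_\infty\;,\label{W2}\\
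\sup_{\Omega_N}|W-U|+\sup_\Sigma|W|\le\Const\varepsilon\tau\,|\BC|_\infty\;.\label{W3}
\end{gather}
\end{lem}

\emph{Proof.} By the definition of $G$, we have $\Delta Q_j=\kappa_j/|\Omega|$ in $\Omega_N$ and $\partial Q_j/\partial n=0$ on $\partial\Omega$. This gives \eqref{W1}. By \eqref{GL2} and Minkowski's inequality, $\|Q_j\|\le\Const\kappa_j$, and \eqref{W2} follows from $\sum_j\kappa_j\le\Const\tau$. Replacing $H(\Bx,\By)$ by $H(\Bx,\BO^{(j)})$ in \eqref{defQ} changes $Q_j$ by $O(\varepsilon\kappa_j)$, which proves the bound for $W-U$.

Finally, let $\Bx\in\partial\omega_\varepsilon^{(k)}$. Since $P_\varepsilon^{(k)}(\Bx)=1$, the mean value theorem and Lemma \ref{lemsum} give
\begin{equation}\label{trace}
Q_j(\Bx)=\delta_{kj}+\int K_{kj}(\Bx,\By)\,d\nu_j(\By)=\delta_{kj}+M_{kj}+O(\varepsilon^2r_{kj}^{-2})\;.
\end{equation}
Multiply by $C_j$ and sum over $j$. The main terms add up to $-1$ by \eqref{system}, and the errors add up to $O(\varepsilon^2d^{-3}|\BC|_\infty)$ by Lemma \ref{lemsum}. \hfill$\Box$

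\section{Solvability of the algebraic system}\label{secsys}

\begin{lem}\label{lemsys}
Under condition \eqref{small}, the matrix $\BI+\BM$ is invertible and $|(\BI+\BM)^{-1}\Ba|_\infty\le2|\Ba|_\infty$ for all $\Ba\in\mathbb{R}^N$. In particular, \eqref{system} has a unique solution, and $|\BC|_\infty\le2$.
\end{lem}

\emph{Proof.} By Lemma \ref{lemsum}, for small $c$ and every $k$,
\[
\sum_j|M_{kj}|\le\Const\varepsilon\sum_jr_{kj}^{-1}\le\Const\tau\le\frac12\;.
\]
The assertion follows by summing the Neumann series. \hfill$\Box$

\section{Remainder estimates}\label{secrem}

Let $\mu$ be the smallest positive eigenvalue of the Neumann problem in $\Omega$.

\begin{lem}\label{lemstab}
Let $w\in H^2(\Omega_N)$ satisfy $\partial w/\partial n=0$ on $\partial\Omega$, let $|\Lambda|\le\mu/2$, and put
\[
\eta=\|\Delta w+\Lambda w\|+\sup_\Sigma|w|\;.
\]
Then some multiple $u$ of the first eigenfunction of \eqref{problem} satisfies
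\[
\|w-u\|+|\lambda_N-\Lambda|\,\|u\|\le\Const\eta\;.
\]
\end{lem}

\emph{Proof.} Let $\CV=\{\phi\in H^1(\Omega_N):\phi=0\text{ on }\Sigma\}$. The Dirichlet integral on $\CV$ defines the self-adjoint operator $L$ of problem \eqref{problem}. Extension by zero maps $\CV$ into $H^1(\Omega)$ and preserves the Rayleigh quotient. By the min-max principle, every eigenvalue of $L$ after the first is at least $\mu$.

Let $h\in w+\CV$ minimise the Dirichlet integral, so that $\int_{\Omega_N}\nabla h\cdot\nabla\phi\,d\Bx=0$ for all $\phi\in\CV$. The choice $\phi=(\pm h-\eta)_+$ gives the maximum principle $|h|\le\eta$. The function $\sigma=w-h$ belongs to $\CV$, and
\[
\int_{\Omega_N}\nabla\sigma\cdot\nabla\phi\,d\Bx=-\int_{\Omega_N}\phi\,\Delta w\,d\Bx\;,\qquad\phi\in\CV\;.
\]
Thus $\sigma$ is in the domain of $L$, and
\[
F:=(L-\Lambda)\sigma=-(\Delta w+\Lambda w)+\Lambda h\;,\qquad\|F\|\le\Const\eta\;.
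\]
Let $u$ be the orthogonal projection of $\sigma$ onto the first eigenfunction. Expanding $\sigma$ in the eigenfunctions of $L$, we find
\[
(\lambda_N-\Lambda)^2\|u\|^2+(\mu/2)^2\|\sigma-u\|^2\le\|F\|^2\;.
\]
Since $w-u=(\sigma-u)+h$, the lemma follows. \hfill$\Box$

\subsection*{Proof of Theorems \ref{th1} and \ref{th2}}

By Lemma \ref{lemsys}, the system \eqref{system} is uniquely solvable and $|\BC|_\infty\le2$. By \eqref{W2}, $|\Lambda_N|\le\mu/2$ for small $c$, so Lemma \ref{lemstab} applies with $w=W$ and $\Lambda=\Lambda_N$. According to \eqref{W1},
\[
\Delta W+\Lambda_NW=\Lambda_N(W-1)\;.
\]
Hence \eqref{W2}, \eqref{W3} and \eqref{epstau} give $\eta\le\Const(\tau^2+\varepsilon\tau)\le\Const\tau^2$. Using \eqref{W3} again to pass from $W$ to $U$, we obtain
\[
\|U-u\|+|\lambda_N-\Lambda_N|\,\|u\|\le\Const\tau^2\;.
\]
Moreover, $\|u-1\|\le\Const\tau$ and $|\Omega_N|\ge|\Omega\setminus\Omega'|$. For small $c$, therefore, $u$ is a positive eigenfunction and $\|u\|\ge\frac12|\Omega\setminus\Omega'|^{1/2}$. This proves \eqref{estlam}. Finally, $u_N=\|U\|\,u/\|u\|$ satisfies
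\[
\|u_N-u\|=\big|\,\|U\|-\|u\|\,\big|\le\|U-u\|\;,
\]
and \eqref{estu} follows. \hfill$\Box$

\section{Uniform and higher-order asymptotics}\label{sechigh}

\subsection{The uniform estimate}

\begin{lem}\label{lemsup}
In Lemma \ref{lemstab} one also has $\sup_{\Omega_N}|w-u|\le\Const\eta$. In Theorem \ref{th1} one also has $\sup_{\Omega_N}|R_N|\le\Const\varepsilon^2d^{-6}$.
\end{lem}

\emph{Proof.} Let $\rho$ be in the domain of $L$, and extend $g=(L+1)\rho$ by zero to $\Omega$. Let $\zeta$ solve $(1-\Delta)\zeta=|g|$ in $\Omega$ with zero Neumann data. Then $0\le\zeta\le\Const\|\zeta\|_{H^2(\Omega)}\le\Const\|g\|$. The function $\phi=(\pm\rho-\zeta)_+$ lies in $\CV$, and testing both equations with it gives
\[
\|\nabla\phi\|^2+\|\phi\|^2=\int_{\Omega_N}(\pm g-|g|)\phi\,d\Bx\le0\;.
\]
Hence $\sup|\rho|\le\Const\|(L+1)\rho\|$.

Take $\rho=\sigma-u$ from the proof of Lemma \ref{lemstab}. Then $(L-\Lambda)\rho$ is an orthogonal projection of $F$, so $\|(L+1)\rho\|\le\Const\eta$. With $|h|\le\eta$, this proves the first claim. The second follows from the first, from \eqref{W3}, and from the same inequality for $\rho=u_N-u$. \hfill$\Box$

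\subsection{Additional model fields}

We write the higher-order approximation of \cite{MMN} in the present notation. Let $\BD_\varepsilon^{(j)}$ be the harmonic vector function outside $\omega_\varepsilon^{(j)}$ that equals $\Bx-\BO^{(j)}$ on $\partial\omega_\varepsilon^{(j)}$ and vanishes at infinity. Put
\begin{gather*}
\Bb^{(j)}=-\int(\By-\BO^{(j)})\,d\nu_j(\By)\;,\qquad
\CG_2(\Bx,\By)=\int_\Omega\CG(\Bz,\Bx)\CG(\Bz,\By)\,d\Bz\;,\\
Z(\Bx)=z_0+\Lambda_N\sum_jC_j\kappa_j\CG_2(\Bx,\BO^{(j)})\;,
\end{gather*}
where $z_0=(1-|\Omega|)\sum_jC_j\Bb^{(j)}\cdot\nabla\Gamma_\Omega(\BO^{(j)})$. This value of $z_0$ reproduces the formula of \cite{MMN}; only the bound $z_0=O(\tau^2)$ will be used. Define the coefficients
\begin{gather*}
\BB^{(k)}=-\sum_jC_j\kappa_j\nabla_\Bx K_{kj}(\BO^{(k)},\BO^{(j)})\;,\\
v_k=Z(\BO^{(k)})-\sum_jC_j\Bb^{(j)}\cdot\nabla_\By K_{kj}(\BO^{(k)},\BO^{(j)})\;,\qquad
\BA=-(\BI+\BM)^{-1}\Bv\;.
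\end{gather*}

\subsection{Higher-order approximations of the eigenfunction and eigenvalue}

\begin{thm}\label{th3}
Let \eqref{small} hold, and let
\begin{align*}
V(\Bx)={}&1+\sum_j(C_j+A_j)\{P_\varepsilon^{(j)}(\Bx)-\kappa_jH(\Bx,\BO^{(j)})\}\\
&+\sum_j\BB^{(j)}\cdot\BD_\varepsilon^{(j)}(\Bx)
+\sum_jC_j\Bb^{(j)}\cdot\nabla_\By H(\Bx,\BO^{(j)})+Z(\Bx)\;.
\end{align*}
Then a suitably normalised first eigenfunction $u$ satisfies
\[
\sup_{\Omega_N}|u-V|\le\Const\varepsilon^3d^{-9}\;.
\]
\end{thm}

\begin{thm}\label{th4}
Under condition \eqref{small},
\[
\lambda_N=\Lambda_N(1-m)+O(\varepsilon^3d^{-9})\;,\qquad\text{where}\quad m=\sum_jC_j\kappa_j\Gamma_\Omega^{(j)}\;.
\]
\end{thm}

\emph{Remark.} Theorems 3 and 4 of \cite{MMN} have the remainder $O(\varepsilon^{5/2}d^{-15/2})$, measured in $L_2$ for the eigenfunction. In the arXiv version, the correction to $\Lambda_N$ is printed as $-|\Omega|^{-1}(\sum_j\kappa_jA_j+m\Lambda_N)$. The sum involving $A_j$ is $O(\tau^3)$. The factor $|\Omega|^{-1}$ in front of $m\Lambda_N$ appears to be a misprint, as the example in the next section confirms.

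\section{Dilute clusters and large clusters}\label{secdilute}

The proof of Lemma \ref{lemsys} shows that $C_j=-1+O(\tau)$. The formula familiar for dilute clusters, $\lambda_N\approx|\Omega|^{-1}\sum_j\kappa_j$, thus holds with error $O(\tau^2)$ throughout the range \eqref{small}. Also, $-m\Lambda_N$ is comparable with $(\sum_j\kappa_j)^2$. By Theorem \ref{th4}, the order of the remainder in Theorem \ref{th2} cannot be improved for clusters whose total capacity is comparable with $\tau$.

As a check, take a ball of radius $R$ with one concentric spherical inclusion of radius $a$. (For $N=1$ the proofs apply with $d=1$.) Here $\kappa_1=4\pi a$, $H(\BO^{(1)},\BO^{(1)})=3/(40\pi R)$ and $\Gamma_\Omega^{(1)}=3/(8\pi R)$, so Theorem \ref{th4} gives
\[
\lambda=\frac{3a}{R^3}\Big(1+\frac{3a}{10R}+\frac{3a}{2R}\Big)+O(a^3)
=\frac{3a}{R^3}\Big(1+\frac{9a}{5R}\Big)+O(a^3)\;.
\]
This agrees with the exact equation $\tan\big(\sqrt\lambda\,(R-a)\big)=\sqrt\lambda\,R$.

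\section*{Appendix: Proof of Theorems \ref{th3} and \ref{th4}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We apply Lemmas \ref{lemstab} and \ref{lemsup} to a modification $w$ of $V$. The inequality $\varepsilon\le\Const\tau$ is used without further mention.

\medskip
{\bf\emph{Bounds for the additional terms.}} The function $\Gamma_\Omega$ is smooth in $\Omega$, since its Laplacian is constant there. As a function of $\Bx$, the sum $\CG_2(\Bx,\By)+|\Bx-\By|/(8\pi)$ has Laplacian $\CH(\Bx,\By)$, and its Neumann data and mean value are smooth in $\By\in\Omega$. It is therefore smooth on $\overline\Omega\times\Omega$, and $\CG_2$ is bounded and Lipschitz on $\overline\Omega\times\Omega'$. From Lemmas \ref{lemsum} and \ref{lemsys} we now obtain
\[
\Bb^{(j)}=O(\varepsilon^2)\;,\quad Z=O(\tau^2)\;,\quad\BB^{(k)}=O(\tau)\;,\quad v_k=O(\tau^2)\;,\quad A_k=O(\tau^2)\;.
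\]
Define
\[
T=\sum_jC_j\int\CG(\cdot,\By)\,d\nu_j(\By)\;,\qquad
\widetilde Z=z_0+\Lambda_N\sum_jC_j\int\CG_2(\cdot,\By)\,d\nu_j(\By)\;.
\]
The function $T$ has zero mean and norm $O(\tau)$ in $L_2(\Omega)$. Hence $\widetilde Z\in H^2(\Omega)$ solves $-\Delta\widetilde Z=\Lambda_NT$ with zero Neumann data. The Lipschitz bounds for $\CG_2$ and $\Gamma_\Omega$ give, uniformly in $\overline{\Omega_N}$,
\begin{equation}\label{A1}
\widetilde Z=Z+O(\varepsilon\tau^2)\;,\qquad W=1+m+T+O(\varepsilon\tau)\;.
\end{equation}

Let $S=\sum_j\BB^{(j)}\cdot\BD_\varepsilon^{(j)}$. By the maximum principle,
\begin{equation}\label{A2}
|\BB^{(j)}\cdot\BD_\varepsilon^{(j)}(\Bx)|\le\varepsilon|\BB^{(j)}|P_\varepsilon^{(j)}(\Bx)
\le\frac{\Const\varepsilon^2\tau}{\dist(\Bx,\omega_\varepsilon^{(j)})}\;.
\end{equation}
As $\|P_\varepsilon^{(j)}\|\le\Const\kappa_j$, we have $\|S\|=O(\tau^3)$. Also, $S$ is harmonic and is $O(\tau^3)$ at distance at least $1/4$ from the inclusions, so $|S|+|\nabla S|=O(\tau^3)$ in $\Omega\setminus\Omega'$. Fix $\chi\in C_0^\infty(\Omega)$, depending only on $\Omega$ and equal to $1$ on $\Omega'$. Then $(1-\chi)S$ and $\Delta(\chi S)$ are $O(\tau^3)$ uniformly in $\Omega_N$.

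\medskip
{\bf\emph{The function $w$.}} Set
\[
w=W+\sum_jA_jQ_j+\chi S+\widetilde Z\;,\qquad\Lambda=\Lambda_N(1-m)\;.
\]
Then $w\in H^2(\Omega_N)$, $\partial w/\partial n=0$ on $\partial\Omega$, and $\Lambda=O(\tau)$. Taylor's formula in \eqref{defQ} gives
\[
Q_j=P_\varepsilon^{(j)}-\kappa_jH(\cdot,\BO^{(j)})+\Bb^{(j)}\cdot\nabla_\By H(\cdot,\BO^{(j)})+O(\varepsilon^3)\;.
\]
With the preceding bounds, this shows that $\sup_{\Omega_N}|w-V|=O(\tau^3)$.

\medskip
{\bf\emph{The governing equation.}} With errors measured in $L_2(\Omega_N)$,
\[
w=1+m+T+O(\tau^2)\;,\qquad-\Delta w=\Lambda_N(1+T)+O(\tau^3)\;.
\]
Since $m$, $\Lambda_N$ and $\|T\|$ are $O(\tau)$, it follows that $\|\Delta w+\Lambda w\|=O(\tau^3)$.

\medskip
{\bf\emph{Boundary values on the inclusions.}} Let $\Bx\in\partial\omega_\varepsilon^{(k)}$. One more Taylor term in \eqref{trace} gives
\[
Q_j(\Bx)=\delta_{kj}+M_{kj}+\kappa_j(\Bx-\BO^{(k)})\cdot\nabla_\Bx K_{kj}-\Bb^{(j)}\cdot\nabla_\By K_{kj}+O(\varepsilon^3r_{kj}^{-3})\;,
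\]
with the derivatives taken at $(\BO^{(k)},\BO^{(j)})$. By Lemma \ref{lemsum},
\[
\sum_j\varepsilon^3r_{kj}^{-3}\le\Const\varepsilon^3d^{-4}\le\Const\tau^3\;.
\]
This expansion, \eqref{trace}, \eqref{A2} and \eqref{A1} yield, respectively,
\begin{align*}
W(\Bx)&=-\BB^{(k)}\cdot(\Bx-\BO^{(k)})+v_k-Z(\BO^{(k)})+O(\tau^3)\;,\\
\textstyle\sum_jA_jQ_j(\Bx)&=-v_k+O(\tau^3)\;,\\
\chi(\Bx)S(\Bx)&=\BB^{(k)}\cdot(\Bx-\BO^{(k)})+O(\tau^3)\;,\\
\widetilde Z(\Bx)&=Z(\BO^{(k)})+O(\tau^3)\;.
\end{align*}
Adding these relations gives $\sup_\Sigma|w|=O(\tau^3)$.

\medskip
{\bf\emph{Completion of the proof.}} Lemmas \ref{lemstab} and \ref{lemsup} apply with $\eta=O(\tau^3)$. Since $\|w-1\|=O(\tau)$, the resulting $u$ has norm bounded below, as in section \ref{secrem}. Therefore $\sup_{\Omega_N}|u-V|+|\lambda_N-\Lambda|\le\Const\tau^3$. \hfill$\Box$

\end{document}
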